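\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\leb}{\mathcal{L}}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\lip}{\operatorname{Lip}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\skp}[1]{\langle#1\rangle}
\newcommand{\set}[1]{\left\{#1\right\}}

\title{A short proof of typical differentiability within a purely unrectifiable set.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
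\maketitle

\begin{abstract}
We give a short proof of Dymond's theorem that a single purely unrectifiable set can contain many points of differentiability of the typical Lipschitz function. The only fact about differentiability that we use is Rademacher's Theorem. The sets of differentiability points obtained have Hausdorff dimension two, and the measures of all their projections are bounded below by an absolute constant.
\end{abstract}

\section{Introduction.}
Rademacher's Theorem provides every Lipschitz function with points of differentiability in every set of positive measure. At the opposite end of the scale lie the \emph{purely unrectifiable} sets, the Borel sets which meet each $\C^{1}$ curve in a set of length zero. Their role as sets of non-differentiability is studied in \cite{ACP} and \cite{MP}. Dymond~\cite{D} showed that such a set can nevertheless contain a large set of differentiability points of most Lipschitz functions. In this paper we deduce his result from Rademacher's Theorem itself.

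Let $\lip_{1}([0,1]^{d})$ be the space of $1$-Lipschitz functions $[0,1]^{d}\to\R$ with the supremum metric. It is complete and separable, hence a Polish space. A property holds for the \emph{typical} element of a Polish space if it holds on a residual subset. We write $\Diff(f)$ for the set of points of $(0,1)^{d}$ at which $f$ is differentiable and $\leb$ for Lebesgue outer measure on $\R$.

Preiss and Ti\v{s}er~\cite{PT}, for $d=1$, and Dymond and Maleva~\cite{DM}, for all $d$, determined which analytic subsets of $(0,1)^{d}$ meet $\Diff(f)$ for the typical $f\in\lip_{1}([0,1]^{d})$. They are the sets not contained in any $F_{\sigma}$ purely unrectifiable set; in all others the typical function is nowhere differentiable. Merlo~\cite{M} proved a related dichotomy for directional derivatives of vector-valued mappings. The next theorem concerns the size of the set of points captured.

\begin{theorem}\label{thm:main}
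There is a purely unrectifiable $G_{\delta}$ set $P\subseteq[0,1]^{2}$ such that the following hold for the typical $f\in\lip_{1}([0,1]^{2})$:
\begin{enumerate}[(a)]
\item\label{main:dim} $\Diff(f)\cap P$ has Hausdorff dimension two. In particular, it is non-empty and its one-dimensional Hausdorff measure is not $\sigma$-finite.
\item\label{main:proj} For every $e\in S^{1}$,
\begin{equation*}
\leb\left(\skp{\Diff(f)\cap P,e}\right)\geq\frac{1}{36}.
\end{equation*}
\end{enumerate}
\end{theorem}

This contains the main result of \cite{D}, Theorem~1.1 there, which asserts non-$\sigma$-finiteness in \eqref{main:dim} and positivity in \eqref{main:proj}. The proof in \cite{D} goes through universal differentiability sets. It modifies a construction of Cs\"ornyei, Preiss and Ti\v{s}er~\cite{CPT} and passes to a compact subset by adapting work of Dor\'e and Maleva~\cite{DoM}. It also uses martingale estimates, a Banach--Mazur game and the Besicovitch--Federer Projection Theorem. We need none of these. (The construction of \cite{D} also yields a separate result on directional derivatives, \cite[Theorem~1.2]{D}, which we do not address.)

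Our argument starts from one measure $\mu$, carried by the square $K=C\times C$ of a compact null set $C\subseteq\R$, whose projections in all non-coordinate directions have bounded densities. By the theorems of Rademacher and Fubini, each Lipschitz function $f$ admits a vector $\tau(f)$ such that $f$ is differentiable at $\tau(f)+z$ for $\mu$-almost every $z$. The problem is to fit the sets $\tau(f)+K$ into one purely unrectifiable set. Now $\tau$ can be chosen continuous on a residual set. The translates corresponding to a countable dense set of functions lie in $N\times N$ for some null $G_{\delta}$ set $N$, and by compactness of $K$ so does the typical translate. A rotated copy takes care of the two coordinate directions.

The individual ingredients have well-known precedents. Sets defined by digit restrictions are standard examples \cite[Chapter~1]{BP}, and $\mu$ is a dyadic Riesz product. Controlling projections through the increments of line integrals of approximating densities is the method used for random measures by Peres and Rams~\cite{PR} and by Shmerkin and Suomala~\cite{SS}. Lemma~\ref{lemma:cover} is a parametrised form of the classical construction of a residual null set \cite[Chapter~1]{O}. Set theorists will recognise in it the fact that a closed null set in a Cohen extension is covered by a null set coded in the ground model; see \cite{BS} for related results. What we add is the observation that these ingredients suffice for Theorem~\ref{thm:main}.

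\section{Preliminaries and Notation.}
As in \cite{D}, a $\C^{1}$ curve is a continuously differentiable mapping $\gamma\colon I\to\R^{2}$ of unit speed on a closed interval $I$, and a Borel set $P\subseteq\R^{2}$ is purely unrectifiable when $\leb(\gamma^{-1}(P))=0$ for all such $\gamma$. This property is preserved by similarities, finite unions and passing to Borel subsets. The coordinates of $z\in\R^{2}$ are denoted by $z_{1},z_{2}$, and $\skp{E,e}:=\set{\skp{z,e}\colon z\in E}$. Dyadic squares are products of intervals of the form $[j2^{-n},(j+1)2^{-n})$.

We begin with a routine measurability statement.

\begin{lemma}\label{lemma:borel}
The set $\set{(f,z)\colon z\in\Diff(f)}$ is Borel in $\lip_{1}([0,1]^{2})\times(0,1)^{2}$.
\end{lemma}
\begin{proof}
For $k,m\in\N$ and $q\in\mathbb{Q}^{2}$, let $F_{k,m,q}$ be the closed set of pairs $(f,z)$ satisfying
\begin{equation*}
\abs{f(y)-f(z)-\skp{q,y-z}}\leq\tfrac{1}{k}\norm{y-z}\qquad\text{for all $y\in[0,1]^{2}$ with $\norm{y-z}<\tfrac{1}{m}$.}
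\end{equation*}
The set in question is clearly contained in $\bigcap_{k}\bigcup_{m,q}F_{k,m,q}$. Conversely, if $(f,z)\in F_{k,m_{k},q_{k}}$ for every $k$, then $\norm{q_{k}-q_{l}}\leq\frac{1}{k}+\frac{1}{l}$, and $\lim_{k}q_{k}$ is the derivative of $f$ at $z$.
\end{proof}

We will use the following textbook selection theorem.

\begin{theorem}[Jankov, von Neumann]\label{thm:selection}
Let $X,Y$ be Polish spaces and $W\subseteq X\times Y$ be a Borel set which projects onto $X$. Then there are a residual set $R\subseteq X$ and a continuous mapping $\tau\colon R\to Y$ with $(x,\tau(x))\in W$ for all $x\in R$.
\end{theorem}

Indeed, \cite[Theorem~18.1]{K} gives a selection which is measurable with respect to the $\sigma$-algebra generated by the analytic sets. These sets have the Baire property \cite[Theorem~21.6]{K}, so the restriction of the selection to some residual set is continuous \cite[Theorem~8.38]{K}.

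The next lemma allows us to pass from sets depending on the function to a single set.

\begin{lemma}\label{lemma:cover}
Let $X$ be a Polish space, $W\subseteq X\times\R^{2}$ be a Borel set which projects onto $X$, and $K=C\times C$, where $C\subseteq\R$ is compact and null. Then there is a null $G_{\delta}$ set $N\subseteq\R$ such that the typical $f\in X$ admits $t\in\R^{2}$ with
\begin{equation*}
(f,t)\in W\qquad\text{and}\qquad t+K\subseteq N\times N.
\end{equation*}
\end{lemma}
\begin{proof}
Take $R$ and $\tau$ from Theorem~\ref{thm:selection} and let $Q$ be a countable dense subset of $R$. Both coordinate projections of $\bigcup_{f\in Q}(\tau(f)+K)$ are countable unions of translates of $C$, hence null. For each $n\in\N$ choose an open set $U_{n}\subseteq\R$ containing both projections with $\leb(U_{n})<1/n$, and put $N:=\bigcap_{n}U_{n}$. Since $K$ is compact and $\tau$ is continuous, the set
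\begin{equation*}
R_{n}:=\set{f\in R\colon\tau(f)+K\subseteq U_{n}\times U_{n}}
\end{equation*}
is relatively open in $R$. It contains $Q$, so $R\setminus R_{n}$ is nowhere dense in $R$ and therefore in $X$. Thus $\bigcap_{n}R_{n}$ is residual in $X$, and for each $f$ in this set we may take $t=\tau(f)$.
\end{proof}

\section{Construction of a Purely Unrectifiable Set.}
\subsection{The Set $K$ and the Measure $\mu$.}\label{sec:measure}
The $n$-th binary digit of $s\in[0,1)$ is $\lfloor2^{n}s\rfloor\bmod2$. For $z\in[0,1)^{2}$ and $k\geq1$, define the $k$-th \emph{marked digit} $d_{k}(z)$ to be the $k^{2}$-th binary digit of $z_{1}$ if $k$ is odd, and of $z_{2}$ if $k$ is even.

Let $Z$ be a uniformly distributed random point of $[0,1)^{2}$, so that the digits of its coordinates are independent fair bits. For $k\geq 0$ let $Z_{k}$ be obtained from $Z$ by setting the first $k$ marked digits to zero, and let $Z_{\infty}$ be obtained by setting all marked digits to zero. Denote the distributions of $Z_{k}$ and $Z_{\infty}$ by $\mu_{k}$ and $\mu$. Since $Z_{k}\to Z_{\infty}$, Fatou's Lemma gives
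\begin{equation}\label{eq:fatou}
\mu(V)\leq\liminf_{k\to\infty}\mu_{k}(V)\qquad\text{for every open $V\subseteq\R^{2}$.}
\end{equation}
The measure $\mu_{k}$ has a density $g_{k}$, equal to $2^{k}$ on $\set{z\in[0,1)^{2}\colon d_{1}(z)=\dots=d_{k}(z)=0}$ and to zero elsewhere. Thus $g_{0}$ is the indicator function of $[0,1)^{2}$, each $g_{k}$ is constant on dyadic squares of side $2^{-k^{2}}$, and
\begin{equation}\label{eq:increment}
g_{k+1}-g_{k}=(-1)^{d_{k+1}}g_{k}\qquad\text{on $[0,1)^{2}$.}
\end{equation}

Let $C\subseteq[0,1]$ consist of the sums $\sum_{n\geq1}a_{n}2^{-n}$, $a_{n}\in\set{0,1}$, in which either $a_{n}=0$ for all odd squares $n$, or $a_{n}=0$ for all even squares $n$. The set $C$ is compact, and it is null because either alternative prescribes infinitely many digits. We put $K:=C\times C$ and note that $\mu(K)=1$.

\subsection{Sets of Full $\mu$-Measure.}
Every set of full $\mu$-measure is large in both of the senses that we require.

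\begin{lemma}\label{lemma:large}
Let $E\subseteq\R^{2}$ be a Borel set with $\mu(E)=1$. Then
\begin{enumerate}[(i)]
\item\label{large:dim} $E$ has Hausdorff dimension two.
\item\label{large:proj} $\leb(\skp{E,e})\geq\frac{1}{3}\min\set{\abs{e_{1}},\abs{e_{2}}}$ for every $e=(e_{1},e_{2})\in S^{1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Membership of a dyadic subsquare of $[0,1)^{2}$ of side $2^{-n}$ prescribes $2n$ digits, at most $\sqrt{n}$ of which are marked. Hence such a square has $\mu$-measure at most $2^{\sqrt{n}-2n}$. A set of diameter less than $2^{-n}$ meets at most four of these squares. So for each $s\in(0,2)$ there is a constant $M_{s}$ with $\mu(A)\leq M_{s}(\diam A)^{s}$ for all Borel sets $A$. Summing over a cover of $E$ shows that $\haus^{s}(E)>0$, which proves \eqref{large:dim}.

For \eqref{large:proj} we may assume that $c:=\min\set{\abs{e_{1}},\abs{e_{2}}}>0$. Let $L$ be a line perpendicular to $e$, parametrised by arc length. Along $L$ each coordinate changes at a constant speed of at least $c$. In particular $\int_{L}g_{0}\,d\haus^{1}\leq1/c$. Moreover, the integral of $s\mapsto(-1)^{\lfloor2^{n}s\rfloor}$ over any bounded interval has absolute value at most $2^{-n}$, so
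\begin{equation*}
\abs{\int_{J}(-1)^{d_{k+1}}\,d\haus^{1}}\leq\frac{2^{-(k+1)^{2}}}{c}\qquad\text{for every segment $J\subseteq L\cap[0,1)^{2}$.}
\end{equation*}
The dyadic squares of side $2^{-k^{2}}$ cut $L\cap[0,1)^{2}$ into at most $2^{k^{2}+1}$ segments. On each of them $g_{k}$ is constant, with value $0$ or $2^{k}$. By \eqref{eq:increment},
\begin{equation*}
\abs{\int_{L}(g_{k+1}-g_{k})\,d\haus^{1}}\leq2^{k^{2}+1}\cdot2^{k}\cdot\frac{2^{-(k+1)^{2}}}{c}=\frac{2^{-k}}{c}\qquad\text{for all $k\geq0$.}
\end{equation*}
Summing, we get $\int_{L}g_{k}\,d\haus^{1}\leq3/c$ for every $k$ and every line $L$ perpendicular to $e$.

Now let $U\subseteq\R$ be any open set containing $\skp{E,e}$, and let $V:=\set{z\colon\skp{z,e}\in U}\supseteq E$. By \eqref{eq:fatou} and Fubini's Theorem,
\begin{equation*}
1=\mu(V)\leq\liminf_{k\to\infty}\int_{V}g_{k}(z)\,dz\leq\frac{3}{c}\,\leb(U).
\end{equation*}
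Taking the infimum over $U$ gives \eqref{large:proj}.
\end{proof}

\subsection{Pure Unrectifiability.}
We use the classical criterion of two null projections.

\begin{lemma}\label{lemma:pu}
If $N\subseteq\R$ is a null Borel set, then $N\times N$ is purely unrectifiable.
\end{lemma}
\begin{proof}
Let $\gamma=(\gamma_{1},\gamma_{2})\colon I\to\R^{2}$ be a $\C^{1}$ curve. As $\gamma'$ is continuous and never zero, $I$ is a countable union of intervals $J$ on each of which one of the coordinates $\gamma_{i}$ is bi-Lipschitz. For such $J$ and $i$, the set $J\cap\gamma^{-1}(N\times N)\subseteq J\cap\gamma_{i}^{-1}(N)$ is null.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}.}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $X:=\lip_{1}([0,1]^{2})$ and take $K$ and $\mu$ from Section~\ref{sec:measure}. Let $O_{1}$ be the identity of $\R^{2}$ and $O_{2}$ be the rotation through $\pi/4$. The two similarities
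\begin{equation*}
S_{i}(z):=\left(\tfrac{1}{2},\tfrac{1}{2}\right)+\tfrac{1}{4}O_{i}\bigl(z-(1,1)\bigr),\qquad i=1,2,
\end{equation*}
map $[0,2]^{2}$ into $(0,1)^{2}$. For $f\in X$ and $t\in[0,1]^{2}$ let
\begin{equation*}
B_{f,t}:=\set{z\in K\colon S_{1}(t+z)\in\Diff(f)\text{ and }S_{2}(t+z)\in\Diff(f)},
\end{equation*}
and put
\begin{equation*}
W:=\set{(f,t)\in X\times[0,1]^{2}\colon\mu(B_{f,t})=1}.
\end{equation*}
By Lemma~\ref{lemma:borel}, the set $\set{(f,t,z)\colon z\in B_{f,t}}$ is Borel. Hence the measure $\mu(B_{f,t})$ of its sections is a Borel function of $(f,t)$, and $W$ is Borel.

Fix $f\in X$. For each $z\in K$, Rademacher's Theorem shows that $z\in B_{f,t}$ for Lebesgue almost every $t\in[0,1]^{2}$. By Fubini's Theorem, $\mu(B_{f,t})=1$ for almost every $t\in[0,1]^{2}$. Thus $W$ projects onto $X$.

Let $N$ be the null $G_{\delta}$ set given by Lemma~\ref{lemma:cover} for $X$, $W$ and $K$, and define
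\begin{equation*}
P:=[0,1]^{2}\cap\bigl(S_{1}(N\times N)\cup S_{2}(N\times N)\bigr).
\end{equation*}
This is a $G_{\delta}$ set, and it is purely unrectifiable by Lemma~\ref{lemma:pu}. For the typical $f\in X$, Lemma~\ref{lemma:cover} provides $t\in[0,1]^{2}$ such that $E:=B_{f,t}$ satisfies $\mu(E)=1$ and $t+E\subseteq N\times N$. Therefore
\begin{equation*}
S_{1}(t+E)\cup S_{2}(t+E)\subseteq\Diff(f)\cap P.
\end{equation*}
Conclusion \eqref{main:dim} now follows from Lemma~\ref{lemma:large}~\eqref{large:dim}. Given any $e\in S^{1}$, we may choose $i\in\set{1,2}$ so that $v:=O_{i}^{-1}e$ makes an angle of at least $\pi/8$ with both coordinate axes. Then $\min\set{\abs{v_{1}},\abs{v_{2}}}\geq\sin(\pi/8)>1/3$. The set $\skp{S_{i}(t+E),e}$ is a translate of $\frac{1}{4}\skp{E,v}$, so Lemma~\ref{lemma:large}~\eqref{large:proj} yields
\begin{equation*}
\leb\left(\skp{\Diff(f)\cap P,e}\right)\geq\frac{1}{4}\,\leb(\skp{E,v})\geq\frac{1}{36}.
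\end{equation*}
This proves \eqref{main:proj}.
\end{proof}

\begin{remark}
The same proof applies when $X$ is any non-empty set of Lipschitz mappings $[0,1]^{2}\to\R^{l}$ which is complete in the supremum metric, with $P$ depending on $X$. The only change is that $q$ ranges over rational $l\times2$ matrices in Lemma~\ref{lemma:borel}. In particular, Theorem~\ref{thm:main} holds for $1$-Lipschitz mappings into $\R^{l}$, for every $l\geq1$.
\end{remark}

\end{document}
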